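# Exact moiré pattern and single-phase ground state of a Kitaev chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** A transverse field slightly detuned from the lattice imprints a moiré pattern on a dimerized Kitaev spin chain. Numerical work has interpreted this pattern as an alternation of Néel and spin-liquid phases. We solve the modulated ground state by expressing each Majorana correlation as a sign-definite integral over a classical monomer-dimer chain. For nonzero dimerization, the staggered magnetization follows an elliptic-integral profile at every site, with an optimal error linear in the mismatch $\Delta$. The pattern nevertheless lies within a single phase, since the ground state is generated from a product state by a quasi-local evolution. This holds although the chain is gapless for irrational $\Delta$. We obtain its zero-energy density of states and its correlation length exactly. Without dimerization, each node of the field carries a critical core of width $\Delta^{-1/2}$, whose string correlation has a Bessel scaling function.

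## I. Introduction

Two superposed periodic structures with nearly equal periods produce a moiré pattern on a much longer scale. Such patterns are usually understood by treating each small region as a uniform system. This approximation is most doubtful where the uniform system is degenerate or critical, and these are the places where a new phase might appear.

The Kitaev, or compass, chain is a natural test. Its ground state is macroscopically degenerate at zero field, and any uniform transverse field removes the degeneracy [1,2]. Wang, Wang, Zhang and Song [3] studied a staggered field with a slowly varying envelope. From the uniform solution and finite-chain numerics, they concluded that Néel and spin-liquid regions alternate along the chain. For general fields, Wu and You [4] identified the comb structure of the Majorana problem and counted its exact zero modes. That count does not determine the correlations or the low-energy spectrum.

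The usual clustering theorem [5] does not determine them either, because the modulated chain can be gapless. Rigorous area laws for quasiperiodic free fermions with the Fermi level in the spectrum rest on localization estimates, as reviewed in Ref. [6]. A gapless area law has also been reported in a quasiperiodic cluster chain [7].

In this paper we treat the modulated chain itself, with no gap assumption, localization estimate or Diophantine condition. We prove that the fringes of Ref. [3] exist and find their profile with optimal error [Eqs. (24) and (25)]. We also prove that they contain no second phase [Eq. (31)]. The flat band is replaced by a finite density of states (DOS) [Eq. (17)], and the correlation length obeys an exact variational formula [Eq. (20)]. The classical tools are Coulson's integral [8], its relation to matchings on trees [9], and the monomer-dimer recursion [10]. Our main observation is that they control the ground state uniformly through the zeros of the field.

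Section II derives the integral representation. Section III applies it to the magnetization, the DOS and the string correlation. Section IV treats the fringes, Section V identifies the phase, and Section VI concludes.

## II. Model Hamiltonian

On an open chain of $L$ sites, consider

$$
H=\sum_j t_j\,\sigma_j^{\alpha_j}\sigma_{j+1}^{\alpha_j}+\sum_j g_j\sigma_j^z,\qquad g_j=(-1)^jg\cos\phi_j,\qquad \phi_j=\pi\Delta j+\theta. \tag{1}
$$

Here $(t_j,\alpha_j)=(1-\delta,x)$ for odd $j$ and $(1+\delta,y)$ for even $j$. The model of Ref. [3] has $\theta=0$. We take $g>0$, $|\delta|<1$ and $0<\Delta\le1/3$. The strong and weak couplings are $t_\pm=1\pm|\delta|$. A *node* is a real zero of $\cos(\pi\Delta x+\theta)$. Set

$$
\epsilon=\pi g\Delta,\qquad g_*=g\sin(\pi\Delta/2). \tag{2}
$$

The modulus $|g_j|$ changes by at most $\epsilon$ per site. Since $\pi\Delta$ and $2\pi\Delta$ are at distance at least $\pi\Delta$ from $\pi\mathbb Z$, the field also has the following property.

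**(F)** Among any three consecutive sites, at most one has $|g_j|<g_*$.

Constants $C$ are independent of $L$, $\theta$ and the sites. We assume that no $g_j$ vanishes, which excludes countably many $\theta$. An exact zero, as occurs for the parameters of Ref. [3], only doubles the degeneracy [4]. Our uniform bounds then apply to the ground states obtained as limits in $\theta$.

Let $S_j=\prod_{l<j}\sigma_l^z$. Define Majorana operators by $(\beta_j,\tau_j)=(S_j\sigma_j^y,-S_j\sigma_j^x)$ for odd $j$ and $(S_j\sigma_j^x,-S_j\sigma_j^y)$ for even $j$. Those containing $\sigma^x$ form class $a$, and the others form class $b$. Denoting them collectively by $\gamma_u$, we have

$$
H=i\sum_{u\in a,\,v\in b}h_{uv}\gamma_u\gamma_v,\qquad h=\begin{pmatrix}B&G\\G&0\end{pmatrix}. \tag{3}
$$

The blocks refer to the backbone $\beta$ and the teeth $\tau$ of a comb. The matrix $G$ is $\operatorname{diag}(g_j)$, and the nonzero entries of $B$ are $B_{j,j+1}=B_{j+1,j}=t_j$.

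Since $|\det h|=\prod g_j^2\ne0$, the ground state is unique [4]. Each positive eigenvalue $E$ of $h$ gives a fermion of energy $2E$. The ground state is Gaussian, with

$$
\langle i\gamma_u\gamma_v\rangle=-\Gamma_{uv}\quad(u\in a,\ v\in b),\qquad
\Gamma=\operatorname{sgn}h=\frac2\pi\int_0^\infty\operatorname{Re}\,(h-i\omega)^{-1}d\omega. \tag{4}
$$

Entries of $\Gamma$ within one class vanish. Eliminating the teeth gives

$$
(h-i\omega)^{-1}=\begin{pmatrix}R&RG/i\omega\\GR/i\omega&\ i/\omega-GRG/\omega^2\end{pmatrix},\qquad R=(B-iW)^{-1}, \tag{5}
$$

where $W$ is diagonal with entries $W_j=\omega+g_j^2/\omega$.

For an interval $I$, let $Z_I$ be the sum over its coverings by monomers of weight $W_l$ and nearest-neighbor dimers of weight $t_l^2$. The determinant of $B-iW$ on $I$ equals $(-i)^{|I|}Z_I$, because both obey the same three-term recursion. For $r=k-j\ge0$, Cramer's rule therefore gives

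$$
R_{jk}=i(-i)^r\rho_{jk},\qquad \rho_{jk}=\Pi_{jk}\frac{Z_{<j}Z_{>k}}{Z}>0,\qquad \Pi_{jk}=t_j\cdots t_{k-1}. \tag{6}
$$

Each integrand in Eq. (4) thus has a fixed sign. For modes $u,v$ of opposite classes at sites $j,k$,

$$
|\Gamma_{uv}|=\frac2\pi\int_0^\infty f_uf_v\,\rho_{jk}\,d\omega,\qquad f_{\beta_j}=1,\quad f_{\tau_j}=\frac{|g_j|}{\omega}. \tag{7}
$$

The ratios $y_l=Z_{\ge l}/Z_{>l}$ and their mirror images $\tilde y_l=Z_{\le l}/Z_{<l}$ satisfy

$$
y_l=W_l+\frac{t_l^2}{y_{l+1}},\qquad
\frac1{\rho_{jj}}=W_j+\frac{t_{j-1}^2}{\tilde y_{j-1}}+\frac{t_j^2}{y_{j+1}},\qquad
\rho_{jk}=\rho_{jj}\prod_{l=j+1}^k\frac{t_{l-1}}{y_l}. \tag{8}
$$

When both ends of the chain recede, $h$ converges strongly to an operator with trivial kernel, so $\Gamma$ converges entrywise. The continued fractions converge because $W_l\ge\omega$. Equations (7) and (8) therefore also hold on the infinite chain, which we use in Secs. III and IV.

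We next bound the correlations. For $r\ge1$ we have $Z\ge Z_{<j}W_jZ_{(j,k)}W_kZ_{>k}$, and also $f_u/W_j\le1/\omega$. Hence

$$
|\Gamma_{uv}|\le\frac2\pi\int_0^\infty\frac{\Pi_{jk}}{\omega^2Z_{(j,k)}}\,d\omega. \tag{9}
$$

A single $W_l$ can be arbitrarily small, but the Cauchy–Schwarz inequality and (F) give

$$
W_lW_{l+1}\ge(|g_l|+|g_{l+1}|)^2\ge g_*^2,\qquad
W_lW_{l+1}W_{l+2}\ge F(\omega):=\frac{(\omega^2+g_*^2)^2}{\omega}\ge g_*^3. \tag{10}
$$

Let $r\ge13$ and $J=[j+7,k-1]$. Placing monomers on the first six interior sites gives $Z_{(j,k)}\ge F^2Z_J$. The function $(\omega F)^{-2}$ is integrable, so

$$
|\Gamma_{uv}|\le C\sup_\omega\frac{\Pi_{jk}}{Z_J(\omega)}. \tag{11}
$$

Split $J$ into strong bonds, merging any leftover end site with the adjacent bond into a triple. For $\delta=0$, either set of alternate bonds may be used. Each strong bond contributes at least $t_+^2+g_*^2$. Using $|\Gamma_{uv}|\le1$ for $r<13$, we obtain

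$$
|\Gamma_{uv}|\le Ce^{-\mu r},\qquad \mu=\frac12\ln\frac{t_+^2+g_*^2}{t_+t_-}>0. \tag{12}
$$

## III. Magnetization, DOS and string correlation function

**(i) Magnetization.** Equations (4)–(6) give the staggered magnetization

$$
m_j=(-1)^j\langle\sigma_j^z\rangle=-\frac2\pi\int_0^\infty\frac{g\cos\phi_j}{\omega}\,\rho_{jj}\,d\omega. \tag{13}
$$

For a uniform amplitude $g$, the quantity $\rho_{jj}$ is the average over $\varphi$ of $W/[W^2+4-4(1-\delta^2)\sin^2\varphi]$. The substitution $v=\omega-g^2/\omega$ then gives $m_j=-m(g)$, with the odd function

$$
m(g)=\frac{2g}{\pi\sqrt{1+g^2}}\,\mathrm K\!\left(\frac{1-\delta^2}{1+g^2}\right),\qquad |m(g)|\le\frac{|g|}{|\delta|}. \tag{14}
$$

Here $\mathrm K(x)=\int_0^{\pi/2}(1-x\sin^2\varphi)^{-1/2}d\varphi$ is the elliptic integral of the first kind. (The corresponding formula in Ref. [3] is printed with $\mathrm E$.)

Now vary $\theta$ so that one $g_j$ tends to zero, and set $\omega=|g_j|u$. By Eq. (8), both $\omega y_{j+1}$ and $\omega\tilde y_{j-1}$ tend to $g^2\sin^2\pi\Delta$. The integrand of Eq. (13), in the variable $u$, is dominated by $1/(1+u^2)$. Therefore

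$$
|m_j|\to\frac2\pi\int_0^\infty\frac{du}{1+\kappa^2u^2}=\frac1\kappa,\qquad
\kappa=\sqrt{1+\frac{2(1+\delta^2)}{g^2\sin^2\pi\Delta}}. \tag{15}
$$

The spin at a node thus keeps a nonzero moment.

**(ii) DOS.** Let $\Delta$ be irrational, and let $n(E)$ be the number per site of eigenvalues of $h$ in $(0,E)$. Taking the Schur complement of the tooth block of $h-E$ shows that these eigenvalues are as numerous as the negative eigenvalues of

$$
P=G^2+EB-E^2.
$$

We have $\|B\|\le2$, and the phases $\phi_j$ equidistribute. Hence, for $2E+E^2\le g^2$,

$$
n(E)\le\frac2\pi\arcsin\frac{\sqrt{2E+E^2}}{g}. \tag{16}
$$

This bound is independent of $\Delta$. No finite fraction of the states forms a zero-energy flat band, even as $\Delta\to0$.

For the exact asymptotics, let $\mathcal S=\{j:|g_j|<g_*\}$. For small $E$, the block of $P$ outside $\mathcal S$ is positive and has inverse $G^{-2}+O(E)$. By (F), two sites of $\mathcal S$ are neither adjacent nor share a neighbor. The Schur complement on $\mathcal S$ is therefore diagonal up to an error of norm $O(E^3)$, with entries

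$$
g_j^2-E^2\left(1+\frac{t_{j-1}^2}{g_{j-1}^2}+\frac{t_j^2}{g_{j+1}^2}\right).
$$

Its number of negative eigenvalues lies between the numbers of entries below $-CE^3$ and below $CE^3$. Only sites with $|g_j|=O(E)$ contribute, and there $|g_{j\pm1}|=g\sin\pi\Delta+O(E)$. Both counts reduce to the condition $|g_j|<\kappa E+O(E^2)$. Equidistribution gives

$$
n(E)=\frac{2\kappa}{\pi g}\,E+O(E^2). \tag{17}
$$

The chain is gapless, with a finite DOS at zero energy. Inserting Eq. (17) in the Fermi integral gives the low-temperature specific heat per site, $c_V\sim\pi\kappa T/(6g)$. There is no residual entropy per site.

**(iii) String correlation function.** For odd $r=k-j$, define $O(j,k)=|\Gamma_{\beta_j\beta_k}|$. For odd $j$ this is $|\langle\sigma_j^x\sigma_{j+1}^z\cdots\sigma_{k-1}^z\sigma_k^x\rangle|$, the string studied in Ref. [3]. For even $j$, replace $x$ by $y$.

Adjacent intervals $I,I'$ satisfy

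$$
Z_IZ_{I'}\le Z_{I\cup I'}\le(1+4/\omega^2)Z_IZ_{I'}. \tag{18}
$$

For even $n$, let $\bar z_n$ be the mean of $\ln Z_{[i+1,i+n]}$ over even $i$. This mean is approached uniformly in the starting point, by equidistribution or by periodicity. Cut a long interval into blocks of length $n$, average over the offset of the cuts, and use Eq. (18). This shows that the limit

$$
\mathcal L(\omega)=\lim_{N\to\infty}\frac1N\ln\frac{Z_{[j+1,j+N]}}{(t_+t_-)^{N/2}} \tag{19}
$$

exists uniformly in $j$. It differs from $\bar z_n/n-\frac12\ln(t_+t_-)$ by at most $n^{-1}\ln(1+4/\omega^2)$. The convergence is locally uniform in $\omega$, since $|\partial\ln W_l/\partial\ln\omega|\le1$.

Splitting $J$ into triples and at most two pairs gives $Z_J\ge C^{-1}F^{|J|/3-2}$ whenever $F\ge1$. Since $F\to\infty$ as $\omega\to0$ or $\infty$, the function $\mathcal L$ attains its minimum. For the same reason, only a compact range of $\omega$ matters in Eq. (11). Every correlation is thus at most $e^{-r\min\mathcal L+o(r)}$.

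Conversely, Eq. (18) gives $\rho_{jk}\ge(1+4/\omega^2)^{-2}\Pi_{jk}/Z_{[j,k]}$. Because the integrand of Eq. (7) is positive, we may restrict it to an arbitrarily small neighborhood of a minimizer. The two bounds match, and

$$
\frac1\xi:=-\lim_{r\to\infty,\ r\ \mathrm{odd}}\frac{\ln O(j,j+r)}{r}=\min_{\omega>0}\mathcal L(\omega), \tag{20}
$$

uniformly in $j$.

For constant $W$, the two-step transfer matrix has trace $W^2+t_+^2+t_-^2$ and determinant $t_+^2t_-^2$. Then $\mathcal L=\ell(W)$, where

$$
\sinh^2\ell(W)=\frac{\delta^2+W^2/4}{1-\delta^2}. \tag{21}
$$

For weights of period two, $W^2$ is replaced by their product.

In the modulated chain, $W_l\le2g$ at $\omega=g$, so $1/\xi\le\ell(2g)$. For a lower bound, note that $\ln Z$ is convex in the variables $\ln W_l$. Jensen's inequality, applied to $\bar z_n$, gives $\mathcal L\ge\ell(\bar W)$, where $\bar W$ is the geometric mean of the $W_l$. With $\omega=g\sinh\chi$,

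$$
W_l=\frac{ge^{2\chi}}{4\sinh\chi}\left|1+e^{-2\chi+2i\phi_l}\right|^2,\qquad\text{so}\qquad
\bar W\ge\frac{ge^{2\chi}}{4\sinh\chi}\left(1-e^{-2q\chi}\right)^{2/q}.
$$

Here $q\ge3$ is the denominator of $\Delta$, and the inequality follows by multiplying over the $q$th roots of unity. For irrational $\Delta$, the last factor is $1$. The bound increases with $q$, and already at $q=2$ it equals $g\cosh\chi\ge g$. Hence

$$
\frac{\delta^2+g^2/4}{1-\delta^2}\le\sinh^2\frac1\xi\le\frac{\delta^2+g^2}{1-\delta^2}. \tag{22}
$$

For irrational $\Delta$, the bound on $\bar W$ has minimum $3\sqrt3\,g/4$, and $1/4$ improves to $27/64$. The parameters $g=0.4$, $\delta=0.2$ of Ref. [3] give $2.2<\xi<3.6$ for every allowed $\Delta$.

Finally, let $\Delta\to0$. The bound on $\bar W$ with $q=3$ diverges as $\chi\to0$ or $\infty$, so the minimizers stay in a fixed compact set. For fixed $n$, each block becomes uniform and its phase equidistributes. The error $n^{-1}\ln(1+4/\omega^2)$ is independent of $\Delta$, so we may then send $n\to\infty$. The result is

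$$
\lim_{\Delta\to0}\frac1\xi=\min_{\omega>0}\int_0^\pi\frac{d\phi}{\pi}\;\ell\!\left(\omega+\frac{g^2\cos^2\phi}{\omega}\right). \tag{23}
$$

This strictly exceeds the average of the local inverse lengths $\ell(2g|\cos\phi|)$, because one frequency must serve the whole string.

## IV. Moiré fringes

Define $d_j=|g_j|/\epsilon$. It lies between $2/\pi$ and $1$ times the distance from $j$ to the nearest node. A superscript $0$ refers to the uniform chain of amplitude $|g_j|$.

**(i) Dimerized chain.** Let $\delta\ne0$. In this part, constants depend only on $\delta$. We show that modes of opposite classes at sites $j$ and $j+r$ satisfy

$$
\left|\frac{|\Gamma_{uv}|}{|\Gamma^0_{uv}|}-1\right|\le\frac{C(r+1)^2}{d_j}\qquad\text{if }d_j\ge C(r+1)^2, \tag{24}
$$

and that at every site

$$
\left|m_j+m(g\cos\phi_j)\right|\le Cg\Delta. \tag{25}
$$

Put $\lambda=t_-^2/t_+^2<1$ and $W^0=W_j$. For every $\omega$,

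$$
\eta_l:=\frac{|W_l-W^0|}{W^0}\le\frac{2|l-j|}{d_j}+\frac{|l-j|^2}{d_j^2}.
$$

At a site with $t_l=t_-$, two steps of Eq. (8) give

$$
y_l=W_l+\Phi(W_{l+1},y_{l+2}),\qquad \Phi(W,y)=\frac{t_-^2y}{t_+^2+Wy}. \tag{26}
$$

Let $y^0\ge W^0$ be the uniform solution at such sites. Direct calculation gives

$$
0\le\partial_y\Phi\le\lambda,\qquad |\Phi(W_{l+1},y^0)-\Phi(W^0,y^0)|\le\lambda y^0\eta_{l+1}.
$$

The relative errors $e_l=|y_l/y^0-1|$ therefore obey

$$
e_l\le\eta_l+\eta_{l+1}+\lambda e_{l+2}.
$$

For fixed $\omega$ they are bounded in $l$, so this inequality can be iterated indefinitely. If $d_j\ge r+1$, it gives $e_l\le C(r+1)/d_j$ for $|l-j|\le r+2$, uniformly in $\omega$. The same argument applies to the mirror fractions.

The remaining $y_l$, and $1/\rho_{jj}$, are sums of positive terms by Eq. (8). They inherit this relative error once it is small. Multiplying $r+1$ factors shows that $\rho_{jk}$ has relative error at most $C(r+1)^2/d_j$. Also $|g_k/g_j|=1+O(r/d_j)$. Since the integrand of Eq. (7) is positive, the relative error passes to the integral. This proves Eq. (24).

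For $d_j\ge C$, Eq. (24) with $r=0$ and Eq. (14) bound the error in Eq. (25) by $C|g_j|/d_j=C\epsilon$.

For $d_j<C$ we have $|m(g_j)|\le C\epsilon$, and it remains to bound $m_j$. By reflection, assume that $(j,j+1)$ is strong. Iterating Eq. (26) gives

$$
y_{j+1}\le\sum_{n\ge0}\lambda^nW_{j+1+2n}\le\Lambda\,\frac{\omega^2+\epsilon^2}{\omega},
$$

with $\Lambda$ depending only on $\delta$. Consequently

$$
\frac{\omega}{\rho_{jj}}\ge g_j^2+\omega^2+\frac{\omega^2}{\Lambda(\omega^2+\epsilon^2)}.
$$

The right side is at least $g_j^2+\omega^2/(2\Lambda\epsilon^2)$ for $\omega\le\epsilon$, and at least $\omega^2+1/(2\Lambda)$ for $\omega\ge\epsilon$. Equation (13) then gives $|m_j|\le\sqrt{2\Lambda}\,(\epsilon+|g_j|)\le C\epsilon$. This completes the proof of Eq. (25).

The order $\Delta$ is optimal. At a node, Eq. (15) gives $|m_j|\sim\epsilon/\sqrt{2(1+\delta^2)}$, whereas $m(0)=0$.

Equation (24) also shows how the zero-field degeneracy is lost. The operators $i\tau_j\tau_k$ commute with the zero-field Hamiltonian and average to zero over its ground space. In a uniform field, however weak, the substitution $\omega\to g^2/\omega$ in Eq. (7) gives $|\Gamma^0_{\tau_j\tau_k}|=O^0(j,k)$. On a strong bond this remains of order one as the amplitude tends to zero. These variables are thus frozen beyond a fixed number of sites from each node, and that number does not grow as $\Delta\to0$.

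**(ii) Undimerized chain.** Let $\delta=0$, so that $\ell(W)=\operatorname{arsinh}(W/2)$. Put $\zeta=\epsilon/\omega$ and $\ell_l=\ell(W_l)$. We first show that

$$
|\ln y_l-\ell_l|\le2\zeta\qquad\text{for }\zeta\le1/4, \tag{27}
$$

and likewise for $\tilde y_l$.

With $x_l=\ln y_l-\ell_l$ and $p=e^{-2\ell_l}$, the recursion reads

$$
e^{x_l}=1-p+p\,e^{\ell_l-\ell_{l+1}-x_{l+1}}.
$$

We have $|\ln W_{l+1}-\ln W_l|\le\zeta$ and $d\ell/d\ln W=\tanh\ell$. Hence

$$
D:=|\ell_{l+1}-\ell_l|\le\zeta e^\zeta\,\frac{1-p}{1+p},\qquad
p(e^D-1)\le\zeta(1-p)\le(1-p)(1-e^{-2\zeta}).
$$

If $|x_{l+1}|\le2\zeta$, it follows that $e^{|x_l|}\le1-p+pe^{D+2\zeta}\le e^{2\zeta}$. Start the recursion at a remote site with $x=0$ and let that site recede. This proves Eq. (27).

Since $1/\rho_{jj}=y_j+\tilde y_j-W_j$, Eq. (27) gives $|\rho_{jj}-\rho_{jj}^0|\le C\zeta/W_j$. For $\zeta>1/4$ the difference is at most $1/W_j$. Integrating in Eq. (13),

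$$
\left|m_j+m(g\cos\phi_j)\right|\le C\,\frac{\ln(2+d_j)}{d_j}. \tag{28}
$$

Near a node $x_0$, the spatial Kibble–Zurek argument [11,12] suggests the length $w=\epsilon^{-1/2}$. We can compute the full scaling function. Let $\Delta\to0$ at fixed $g$, with $(j-x_0)/w\to X$, $(k-x_0)/w\to Y>X$, and $r=k-j$ odd.

Set $\omega=v/w$ with $v$ fixed. Then $\zeta\to0$, and between $j$ and $k$ we have $wW_l\to v+x^2/v$, where $x=(l-x_0)/w$. By Eq. (27), $y_l\to1$ uniformly there and $\rho_{jj}\to1/2$. Pair the factors in Eq. (8) using the exact identity $y_ly_{l+1}=1+W_ly_{l+1}$. The logarithm of the product becomes a Riemann sum, so

$$
\rho_{jk}\to\frac12\exp\left[-\frac12\int_X^Y\left(v+\frac{x^2}{v}\right)dx\right].
$$

Coverings of $[j,k]$ with at most two monomers give $\rho_{jk}\le1/Z_{[j,k]}\le(1+r^2\omega^2/8)^{-1}$. This justifies dominated convergence in $v$. Using $\int_0^\infty e^{-av-b/v}dv=2\sqrt{b/a}\,K_1(2\sqrt{ab})$, we obtain

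$$
r\,O(j,k)\to\frac2\pi\,zK_1(z),\qquad z^2=\frac{(Y-X)(Y^3-X^3)}{3}. \tag{29}
$$

For small $z$ this is the critical zero-field law $O=2/(\pi r)$. For a string centered on the node, $z=\epsilon r^2/(2\sqrt3)$, so the power law is cut off by a Gaussian. The critical core occupies a fraction of order $\sqrt{\Delta/g}$ of each fringe.

## V. Ground-state phase

A state belongs to the trivial phase if a quasi-local evolution of bounded duration produces it from a product state [13,14]. Such an evolution is normally constructed from a spectral gap. We construct it from Eq. (7), for all $|\delta|<1$.

On a finite chain, replace every $t_l$ by $st_l$, with $0\le s\le1$. The matrix $h(s)$ stays invertible, so $\Gamma(s)$ is smooth. At $s=0$ the ground state is the product state $|\mathrm N\rangle$ with $\sigma_j^z=-\operatorname{sgn}g_j$. It is a Néel state with one antiphase boundary at each node.

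Define $A=W^{-1/2}BW^{-1/2}$, using the unscaled $B$. Equation (10) gives $\|A\|\le4/g_*$ for every $\omega$. We have

$$
W_j\rho_{jj}=\langle j|(1+s^2A^2)^{-1}|j\rangle,
$$

and $W_l/y_l$ has the same form with $A$ restricted to the sites $\ge l$. For real $x$, $|\partial_s\ln(1+s^2x^2)|\le|x|$. By the spectral theorem, the logarithmic derivatives of $\rho_{jj}$ and $y_l$ are therefore at most $4/g_*$ in modulus. Equations (7) and (8) give

$$
|\partial_s\Gamma_{uv}|\le\left[\frac rs+\frac{4(r+1)}{g_*}\right]|\Gamma_{uv}|. \tag{30}
$$

To remove the factor $1/s$, we show that $|\Gamma_{uv}(s)|\le Cs\,e^{-\mu r}$ for $r\ge1$.

- For $r\ge13$, use Eq. (9). Its numerator gains a factor $s^r$, while $Z_{(j,k)}(s)\ge s^{r-1}Z_{(j,k)}(1)$. The estimate leading to Eq. (12) thus gains a factor $s$.
- For $1\le r<13$, Eq. (7) gives $|\Gamma_{\beta_j\tau_j}|\ge(1+16s^2/g_*^2)^{-1}$. Each row of $\Gamma$ has unit norm, so its other entries are at most $Cs$.

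Hence $|\partial_s\Gamma_{uv}|\le C(r+1)e^{-\mu r}$, uniformly in $s$ and $L$.

Now take Kato's generator [15], $Q=\frac12(\partial_s\Gamma)\Gamma$. Since $\Gamma^2=1$, the matrix $Q$ is real and antisymmetric, and $\partial_s\Gamma=[Q,\Gamma]$. It does not mix the classes $a$ and $b$. Convolving the two decay bounds gives $|Q_{uv}|\le Ce^{-\mu r/2}$.

The Hermitian operator $\mathcal D(s)=\frac i4\sum_{u,v}Q_{uv}\gamma_u\gamma_v$ satisfies $i[\mathcal D,\gamma_u]=\sum_vQ_{uv}\gamma_v$. Its evolution therefore transports the covariance matrix along $\Gamma(s)$. A Gaussian state is determined by its covariance, so up to a phase the ground state of Eq. (1) is

$$
|\Psi\rangle=\mathcal T\exp\left[-i\int_0^1\mathcal D(s)\,ds\right]|\mathrm N\rangle. \tag{31}
$$

Each term $i\gamma_u\gamma_v$ is a Pauli string supported between its two sites. Thus $\mathcal D$ is a spin Hamiltonian whose interactions decay exponentially, uniformly in $L$. It conserves $\prod_j\sigma_j^z$.

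By the Lieb–Robinson bound for such time-dependent interactions [16], an evolved local operator can be truncated at distance $r$ with an error exponentially small in $r$. Since $|\mathrm N\rangle$ is a product state, the connected correlations of *all* local spin observables decay exponentially. This includes $\langle\sigma_j^x\sigma_k^x\rangle$, which is not a Majorana bilinear.

The entanglement is bounded as well. For an interval $I$, let $\pm i\nu_n$ be the eigenvalues of the restricted covariance matrix. The entropy of $I$ is the sum of the binary entropies of $(1+\nu_n)/2$ [17], each of which is at most $\sqrt{1-\nu_n^2}\,\ln2$. By purity, the numbers $\sqrt{1-\nu_n^2}$ are the singular values, each occurring twice, of the block joining $I$ to its complement. Equation (12) gives

$$
S(I)\le\frac{\ln2}{2}\sum_{u\in I,\ v\notin I}|\Gamma_{uv}|\le C. \tag{32}
$$

This section used only property (F). Equations (31) and (32) hold for any field with that property and no exact zeros.

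## VI. Summary

We have turned the numerical moiré pattern of the Kitaev chain into an exact result and revised its interpretation. With dimerization, the magnetization follows Eq. (25) through the nodes with optimal accuracy. Without dimerization, each node carries the critical core of Eq. (29), which occupies a vanishing fraction of the period as $\Delta\to0$. In both cases the ground state lies in a single trivial phase. For irrational mismatch, a finite zero-energy DOS coexists with exponential clustering and an area law.

The constants in Sec. V depend on $\Delta$, whereas Eqs. (16), (22), (24) and (25) are uniform in it. The undimerized estimate (28) is informative only for $d_j\gg1$. We have not treated the Loschmidt-echo protocol of Ref. [3], or perturbations that break the free-fermion structure.

## References

[1] K.-W. Sun and Q.-H. Chen, Phys. Rev. B **80**, 174417 (2009).

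[2] W.-L. You, P. Horsch, and A. M. Oleś, Phys. Rev. B **89**, 104425 (2014).

[3] R. Wang, P. Wang, K. L. Zhang, and Z. Song, *Moiré pattern of spin liquid and Neel magnet in a Kitaev chain*, arXiv:1910.13682.

[4] N. Wu and W.-L. You, *Exact zero modes in a quantum compass chain under inhomogeneous transverse fields*, arXiv:1904.09729.

[5] M. B. Hastings and T. Koma, Commun. Math. Phys. **265**, 781 (2006).

[6] L. Pastur and M. Shamis, *Area laws for free fermions in ergodic field: spectral criteria and localisation-based methods*, arXiv:2610.41845.

[7] S. Yang, H.-Q. Lin, and X.-J. Yu, *Topological quantum criticality in quasiperiodic cluster Ising chain*, arXiv:2602.01223.

[8] C. A. Coulson, Proc. Cambridge Philos. Soc. **36**, 201 (1940).

[9] I. Gutman, Theor. Chim. Acta **45**, 79 (1977).

[10] O. J. Heilmann and E. H. Lieb, Commun. Math. Phys. **25**, 190 (1972).

[11] T. Platini, D. Karevski, and L. Turban, *Gradient critical phenomena in the Ising quantum chain*, arXiv:cond-mat/0611213.

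[12] J. Dziarmaga and M. M. Rams, *Dynamics of an inhomogeneous quantum phase transition*, arXiv:0904.0115.

[13] M. B. Hastings and X.-G. Wen, Phys. Rev. B **72**, 045141 (2005).

[14] X. Chen, Z.-C. Gu, and X.-G. Wen, Phys. Rev. B **82**, 155138 (2010).

[15] T. Kato, J. Phys. Soc. Jpn. **5**, 435 (1950).

[16] B. Nachtergaele, R. Sims, and A. Young, J. Math. Phys. **60**, 061101 (2019).

[17] G. Vidal, J. I. Latorre, E. Rico, and A. Kitaev, Phys. Rev. Lett. **90**, 227902 (2003).
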